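# Quark-line structure of the nucleon electromagnetic form factors and transverse charge densities in the chiral quark-soliton model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We refine the flavour decomposition of the nucleon electromagnetic form factors in the chiral quark-soliton model (χQSM) into connected up, connected down, light-loop and strange-loop parts. Quantising the soliton with an arbitrary number of light flavours, we derive a selection rule that fixes the light loop: $8G_M^l=G_M^u+4G_M^d$ and $8G_E^l=G_E^u+4G_E^d-6\,\mathcal I_2$, where the inertia form factor $\mathcal I_2$ is independent of the strange-quark mass $m_s$. These relations hold at every $Q^2$ and for every soliton profile. They include the rotational $1/N_c$ corrections and are valid to all orders in $m_s$ in the wave functions and the static currents. The magnetic relation has no parameter and gives $(2\mu_p+3\mu_n-\mu_s)/8\simeq-0.017\,\mu_N$ for the loop contribution to the nucleon magnetic moment. The strange term that has been used to explain the negative centre of the neutron is cancelled by the light loop up to SU(3) breaking, and we derive the remainder exactly.

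## I. Introduction

Measurements on the proton and the neutron have made it possible to separate the electromagnetic form factors (EMFFs) into up- and down-quark parts [1,2]. They also indicate that the transverse charge density of the neutron is negative at its centre [3]. This feature has since been related to the Wigner rotation of the spin [4], and flavour-separated densities have been computed from Faddeev equations [5].

Silva, Urbano and Kim [6] obtained the up, down and strange EMFFs and their transverse densities in the χQSM [7]. They used symmetry-conserving quantisation [8], with corrections linear in the rotational velocity and in $m_s$. The centre of the neutron came out positive in SU(2) and negative in SU(3), and they attributed the difference to the strange quark.

A decomposition by flavour does not isolate the sea, however. The up and down currents also couple to closed quark loops, whose charge $2/3-1/3$ is opposite to that of the strange loop. The natural decomposition is therefore by quark lines [9]. Lattice QCD now determines the connected parts, the light loop [10,11] and the strange loop [12–14] separately, and partially quenched chiral perturbation theory describes their chiral behaviour [15]. In soliton models the dependence on $m_s$ has been treated numerically beyond first order [16,17], and the separation of the sigma term has been discussed [18]. To our knowledge, no such model has given the light loop of the EMFFs.

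In this work we derive it in closed form. The closest earlier results are the χQSM relation $\Delta\Sigma=9F-5D$ [19] and its magnetic counterpart [20]. In flavour language the former reads $\Delta u+4\Delta d=8\Delta s$. Both hold only for degenerate flavours: the moments of Ref. [6] give $\mu_u+4\mu_d-8\mu_s=-0.50$. We show that the relation becomes exact for every $m_s$, and also in the SU(2) model, once the strange loop is replaced by the light one. We also find its electric analogue and its form for any odd $N_c$.

In Section II we set up the model with additional light flavours and derive the selection rule. Section III treats the Sachs form factors and compares the result with lattice QCD. Sections IV and V deal with the Dirac and Pauli form factors and the transverse densities. The last section contains a summary and the limitations of the result.

## II. Quark-line form factors and the χQSM

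We assume isospin symmetry and quote proton matrix elements without quark charges. Denoting connected parts by the subscript $c$ and the loop of one light flavour by $G^l$, we have

$$
G^u=G^u_c+G^l,\qquad G^d=G^d_c+G^l, \tag{1}
$$

so that the neutron form factors are

$$
G^n=\tfrac13\,(2G^d_c-G^u_c)+\tfrac13\,(G^l-G^s). \tag{2}
$$

We define $G^l$ by the replica method [21]. One takes $n_l\ge3$ degenerate light flavours and builds the proton from the first two. The current of the third flavour then has only the loop contraction, so its matrix element is $G^l$. The result is continued to $n_l=2$, where $G^u$ and $G^d$ return to their ordinary values. The total number of flavours is $N_f=n_l+1$ for the SU(3) model and $N_f=n_l$ for the SU(2) model.

The hedgehog $U_c$ is embedded as $U=A\,\mathrm{diag}(U_c,\mathbf 1)A^\dagger$ with $A\in\mathrm U(N_f)$. We write $z_{f\mu}=A^*_{f\mu}$, so that the quark field is $\psi_f=\sum_\mu z^*_{f\mu}\chi_\mu$ in terms of body-fixed fields $\chi_\mu$. We call the body indices $\alpha,\beta=1,2$ *inner* and $r,r'=3,\dots,N_f$ *outer*. The body-fixed generators satisfy $R_{\mu\nu}^\dagger=R_{\nu\mu}$ and

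$$
[R_{\mu\nu},z_{f\rho}]=\delta_{\nu\rho}\,z_{f\mu},\qquad
[R_{\mu\nu},z^*_{f\rho}]=-\delta_{\mu\rho}\,z^*_{f\nu}. \tag{3}
$$

The collective wave functions obey

$$
R_{rr'}\Psi=0,\qquad (R_{11}+R_{22})\Psi=N_c\Psi , \tag{4}
$$

which for $N_f=3$ is the usual constraint on the right hypercharge.

The strange mass enters only through the row $z_{s\mu}$. The collective Hamiltonian therefore commutes with the light-flavour group $\mathrm U(n_l)$ for every $m_s$. For $N_c=2k+1\ge3$, the spin-up nucleon belongs to a multiplet $\Psi_v$, $v\in V_\lambda$, with Young diagram $\lambda=(k+1,k)$. The proton corresponds to the highest-weight vector $v_0$. The selection rule uses no other property of the wave functions, so they may be exact eigenfunctions.

We next need the collective operator $O^{fg}$ of the current $\psi_g^\dagger\Gamma\psi_f$ for light flavours $f,g$. It is obtained by contracting the body-fixed density $\langle\chi_\mu^\dagger\Gamma\chi_\nu\rangle$ with $z^*_{f\nu}z_{g\mu}$. As in Ref. [6], we keep the static part of this density and the part linear in the angular velocity $\Omega$, the latter evaluated with degenerate masses.

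Consider the static part first. The strange mass couples the inner quarks to a single outer direction, that of $z_{sr}$. All orthogonal outer flavours remain free and carry no current. To every order in $m_s$, an outer index of a light row therefore appears only in the combination

$$
\sum_r z_{fr}z^*_{sr}=-\sum_\alpha z_{f\alpha}z^*_{s\alpha} \tag{5}
$$

or its conjugate. Equation (5) follows from unitarity and removes that outer index.

At first order in $\Omega$ the outer–outer density vanishes, since it is the response of a free massive vacuum to a constant vector potential. The inner–inner density is linear in $R_{\alpha\beta}$, and the mixed density is linear in $R_{\alpha r}$ and $R_{r\alpha}$. The $O(m_s)$ shift in the relation between $\Omega$ and $R$ gives further terms of the static type. With repeated body indices summed, the operator thus has the form

$$
O^{fg}=z^*_{f\alpha}\,Y_{\alpha\beta}\,z_{g\beta}+\mathcal C^{fg}[X], \tag{6}
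$$

$$
\mathcal C^{fg}[X]=X_{\alpha\beta}\left(z^*_{f\alpha}z_{gr}R_{\beta r}+z^*_{fr}z_{g\beta}R_{r\alpha}\right). \tag{7}
$$

Here $Y$ may depend on $Q^2$, on the strange row and on the inner generators. The Hermitian $2\times2$ matrix $X$ depends only on $Q^2$, and hedgehog symmetry fixes its structure:

$$
X=\mathcal I_2(Q^2)\,\mathbf 1\quad\text{for }G_E,\qquad X\propto\tau_3\quad\text{for }G_M. \tag{8}
$$

The function $\mathcal I_2$ is the Fourier transform of the density of the moment of inertia $I_2$, normalised to $\mathcal I_2(0)=1$. It is already part of any SU(3) calculation. For $N_f=3$, the operators $\mathcal C[\mathbf 1]$ and $\mathcal C[\tau_3]$ are proportional to the familiar structures $D_{\chi a}J_a$ and $d_{3ab}D_{\chi a}J_b$ with $a,b=4,\dots,7$. All other structures, including the $m_s$ corrections, belong to $Y$.

Operator ordering does not affect Eqs. (6)–(8). Commutators with inner generators only change $Y$. For the outer generators, Eq. (3) and unitarity give

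$$
\begin{aligned}
\sum_r[R_{r\alpha},z^*_{fr}z_{g\beta}]&=-\sum_r[R_{\beta r},z^*_{f\alpha}z_{gr}]\\
&=\delta_{\alpha\beta}\,(\delta_{fg}-z^*_{f\gamma}z_{g\gamma})-(N_f-2)\,z^*_{f\alpha}z_{g\beta}.
\end{aligned} \tag{9}
$$

The two terms of $\mathcal C$ thus have opposite commutators, and Eq. (7) equals the symmetrically ordered operator. Time ordering can add separate terms of the type (9). For $G_M$ they are contracted with the traceless matrix $\tau_3$ and merely change $Y$. For $G_E$ they are absent in symmetry-conserving quantisation [8].

We now decompose the matrix elements of $O^{fg}$. Let $e_f$ be the basis of $\mathbb C^{n_l}$. The product

$$
V_\lambda\otimes\mathbb C^{n_l}=V_{(k+2,k)}\oplus V_{(k+1,k+1)}\oplus V_{(k+1,k,1)} \tag{10}
$$

is free of multiplicities. Denoting its three projectors by $\Pi_j$, Schur's lemma gives

$$
\langle\Psi_v|O^{fg}|\Psi_{v'}\rangle=\sum_{j=1}^3 M_j\,\langle v\otimes e_f|\Pi_j|v'\otimes e_g\rangle . \tag{11}
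$$

The proton form factors follow from the weights $p_j^f=\|\Pi_j(v_0\otimes e_f)\|^2$, which sum to one for each $f$.

To find these weights, let $L_{gh}$ be the generators on $V_\lambda$ and $E_{gh}$ those on $\mathbb C^{n_l}$, and put $P=\sum_{g,h}L_{gh}\otimes E_{hg}$. The quadratic Casimir shows that $P$ has the eigenvalues $\lambda_j+1-j=(k+1,\,k-1,\,-2)$ on the three components. Its expectation value in $v_0\otimes e_f$ is $\lambda_f$. There are three cases.

- The vector $v_0\otimes e_1$ has highest weight, so $p^1=(1,0,0)$.
- The weight of $v_0\otimes e_2$ does not occur in the third component. The condition $\langle P\rangle=k$ then gives $p^2=(\frac12,\frac12,0)$.
- For $v_0\otimes e_3$ we have $\langle P\rangle=0$ and $\langle P^2\rangle=\sum_h\|L_{3h}v_0\|^2=2k+1$.

Solving the last two conditions together with the normalisation gives

$$
p^3=\left(\frac{3}{2(k+3)},\ \frac1{2(k+1)},\ \frac{k(k+2)}{(k+1)(k+3)}\right). \tag{12}
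$$

Hence

$$
G^u=M_1,\qquad G^d=\tfrac12(M_1+M_2),\qquad G^l=\sum_j p^3_jM_j . \tag{13}
$$

So far only flavour symmetry has been used, and the loop involves an independent amplitude $M_3$.

The soliton determines $M_3$. By Eq. (4), the function $z_{f\alpha}\Psi_v$ is invariant under the group $\mathrm U(N_f-2)$ acting on the outer indices. By the Peter–Weyl theorem it is a sum of Wigner functions of $\mathrm U(N_f)$ representations $\Lambda$ that contain a $\mathrm U(N_f-2)$ singlet. We now use the branching rule [22]: a representation $\kappa$ of $\mathrm U(N-1)$ occurs in the representation $\Lambda$ of $\mathrm U(N)$ only if $\Lambda_i\ge\kappa_i\ge\Lambda_{i+1}$.

Applying the rule twice on the body side shows that a singlet requires $\Lambda_3\le0$. On the flavour side, every $\mathrm U(n_l)$ representation contained in $\Lambda$ has $\kappa_3\le\Lambda_3\le0$. The diagram $(k+1,k,1)$ therefore never occurs, and the covariant map $v\otimes e_f\mapsto z_{f\alpha}\Psi_v$ annihilates the third component of Eq. (10).

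It follows that $M_3=0$ for any operator $z^*_{f\alpha}K^g_\alpha$ in which $K^g_\alpha$ transforms under $\mathrm U(n_l)$ like $z_{g\alpha}$, because its matrix element is $\langle z_{f\alpha}\Psi_v|K^g_\alpha\Psi_{v'}\rangle$. The same holds for the adjoint of such an operator.

The first term of Eq. (6) is of this kind, and so is $T^{fg}=z^*_{f\alpha}X_{\alpha\beta}z_{gr}R_{\beta r}$. Moving $R_{r\alpha}$ to the left in Eq. (7) with the help of Eq. (9), we find

$$
\mathcal C^{fg}[X]=T^{fg}+(T^{gf})^\dagger+z^*_{f\alpha}\big[(N_f-2)X+\mathbf 1\,\mathrm{tr}X\big]_{\alpha\beta}\,z_{g\beta}-\delta_{fg}\,\mathrm{tr}X . \tag{14}
$$

Only the last term contributes to $M_3$. Since $\delta_{fg}$ has $M_j=1$ for all $j$, we obtain the selection rule

$$
M_3=-\mathrm{tr}\,X . \tag{15}
$$

Combining Eqs. (12), (13) and (15) gives

$$
G^l=\frac{2(N_c-1)}{(N_c+1)(N_c+5)}\,G^u+\frac{2}{N_c+1}\,G^d-\frac{(N_c-1)(N_c+3)}{(N_c+1)(N_c+5)}\,\mathrm{tr}X . \tag{16}
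$$

Neither $X$ nor the coefficients depend on $n_l$ or $m_s$. Continuing $G^l$ to $n_l=2$ therefore amounts to continuing $G^u$ and $G^d$, and Eq. (16) holds in both the SU(2) and the SU(3) model. It also holds order by order in $m_s$, so it applies directly to the first-order results of Ref. [6].

## III. Sachs form factors

For $N_c=3$, Eqs. (8) and (16) give our main result:

$$
G_M^l(Q^2)=\tfrac18\left[G_M^u(Q^2)+4G_M^d(Q^2)\right], \tag{17}
$$

$$
G_E^l(Q^2)=\tfrac18\left[G_E^u(Q^2)+4G_E^d(Q^2)\right]-\tfrac34\,\mathcal I_2(Q^2). \tag{18}
$$

Together with Eq. (1), these relations determine all quark-line form factors without any new radial function. Equation (18) gives $G_E^l(0)=0$, as it must. Equation (17) can also be written as

$$
G^u_{M,c}+4G^d_{M,c}=3G^l_M , \tag{19}
$$

so the departure of the connected parts from the SU(6) ratio $-4$ measures the loop.

For degenerate flavours the amplitudes can be computed directly. This provides a check and displays the continuation in $N_f$. The wave function is then a single Wigner function, whose body-fixed state is again the highest-weight vector. Schur orthogonality gives, for the operator $|z_{f\alpha}|^2$ at fixed $\alpha$,

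$$
M_j=\frac{\dim V_\lambda}{\dim V_j}\;p_j^\alpha , \tag{20}
$$

where $V_j$ is the $j$th component in Eq. (10). The dimension ratios for $j=1,2$ are $8/[3(N_f+2)]$ and $4/N_f$.

Let $\mathcal B$ and $\mathcal I_1$ be the normalised form factors of the baryon density and of the density of the moment of inertia $I_1$. Between spin-up states the electric operator is equivalent to

$$
\mathcal I_2L_{ff}+\tfrac32(\mathcal B-\mathcal I_2)\left(|z_{f1}|^2+|z_{f2}|^2\right)+\tfrac32(\mathcal I_1-\mathcal I_2)\left(|z_{f1}|^2-|z_{f2}|^2\right). \tag{21}
$$

The quark number $L_{ff}$ has the amplitudes $(2,0,-2)$, so

$$
M_1=2\mathcal I_2+\frac{2(3\mathcal B+\mathcal I_1-4\mathcal I_2)}{N_f+2},\qquad M_2=\frac{3(\mathcal B-\mathcal I_1)}{N_f},\qquad M_3=-2\mathcal I_2 , \tag{22}
$$

in agreement with Eq. (15). At $N_f=2$ we recover the standard expressions $G_E^{u,d}=(3\mathcal B\pm\mathcal I_1)/2$. The loops are

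$$
G_E^l\big|_{N_f=3}=\frac{7\mathcal B-\mathcal I_1-6\mathcal I_2}{10},\qquad
G_E^l\big|_{N_f=2}=\frac{15\mathcal B-3\mathcal I_1-12\mathcal I_2}{16}. \tag{23}
$$

The first is the strange form factor of the symmetric SU(3) model. The second is the loop contained in the SU(2) model.

Table I lists the quark-line magnetic moments that follow from the flavour moments of Ref. [6].

**Table I.** Magnetic moments in model nuclear magnetons. The first three columns are from Ref. [6], and the others follow from Eq. (17).

| | $\mu_u$ | $\mu_d$ | $\mu_s$ | $\mu_{u,c}$ | $\mu_{d,c}$ | $\mu_l$ | $(\mu_l-\mu_s)/3$ |
|---|---|---|---|---|---|---|---|
| SU(3) | 3.22 | −0.73 | 0.10 | 3.18 | −0.77 | 0.04 | −0.02 |
| SU(2) | 3.46 | −0.95 | – | 3.50 | −0.91 | −0.04 | −0.01 |

Since Eq. (17) is independent of the soliton dynamics, it can also be evaluated with measured form factors. Using $G^u=2G^p+G^n+G^s$ and $G^d=G^p+2G^n+G^s$, we obtain

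$$
8G_M^l-5G_M^s=3\,(2G_M^p+3G_M^n),\qquad
\tfrac13(G_M^l-G_M^s)=\tfrac18\,(2G_M^p+3G_M^n-G_M^s). \tag{24}
$$

Experimentally, $2\mu_p+3\mu_n=-0.1534\,\mu_N$. With the lattice value $\mu_s=-0.017(4)\,\mu_N$ [13], this gives

$$
\mu_l\simeq-0.068\,\mu_N,\qquad \tfrac13(\mu_l-\mu_s)\simeq-0.017\,\mu_N .
$$

The direct calculation of Ref. [11] finds $-0.129(37)\,\mu_N$ and $-0.022(14)\,\mu_N$, with errors added in quadrature. That group's own value, $\mu_s=-0.064(17)\,\mu_N$ [12], would change our numbers to $-0.098\,\mu_N$ and $-0.011\,\mu_N$. In both cases the sign is reproduced and the size agrees within two standard deviations.

The derivation of Eq. (19) used only $X\propto\tau_3$, so it applies equally to the axial and tensor charges. Table II compares its two sides, which are independent lattice quantities. Three comparisons agree within errors. The axial charge of Ref. [25], obtained at a single lattice spacing, has the predicted sign but differs by a factor of two, or about four standard deviations.

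**Table II.** Equation (19) for the axial and tensor charges. The entries from Ref. [25] are unrenormalised. Errors are combined without correlations.

| Charge | $(G_c^u+4G_c^d)/3$ | $G^l$ |
|---|---|---|
| axial [23] | −0.128(17) | −0.118(14) |
| axial [25] | −0.196(17) | −0.100(15) |
| tensor [24] | −0.001(16) | −0.006(3) |
| tensor [25] | −0.029(28) | −0.007(2) |

## IV. Dirac and Pauli form factors

With $\tau=Q^2/4M_N^2$, one has $F_1=(G_E+\tau G_M)/(1+\tau)$ and $F_2=(G_M-G_E)/(1+\tau)$. Equations (17) and (18) then give

$$
F_1^l=\frac{F_1^u+4F_1^d}{8}-\frac{3\,\mathcal I_2}{4(1+\tau)},\qquad
F_2^l=\frac{F_2^u+4F_2^d}{8}+\frac{3\,\mathcal I_2}{4(1+\tau)} . \tag{25}
$$

For a given profile and a given $M_N$ in $\tau$, the combinations $F_i^u+4F_i^d-8F_i^l$ are therefore independent of $m_s$ and identical in the SU(2) and SU(3) models. We keep the profile and $M_N$ fixed in the comparisons below.

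## V. Transverse charge densities

The transverse charge density at impact parameter $b$, and the corresponding transform of the inertia term, are

$$
\rho(b)=\int_0^\infty\frac{Q\,dQ}{2\pi}\,J_0(Qb)\,F_1(Q^2),\qquad
\rho_I(b)=\int_0^\infty\frac{Q\,dQ}{2\pi}\,J_0(Qb)\,\frac{\mathcal I_2(Q^2)}{1+\tau}. \tag{26}
$$

Equation (25) gives the loop density

$$
\rho^l=\tfrac18(\rho^u+4\rho^d)-\tfrac34\rho_I . \tag{27}
$$

By Eq. (2), the neutron density separates as

$$
\rho^n=\rho^n_c+\tfrac13(\rho^l-\rho^s),\qquad
\rho^n_c=\tfrac12\rho^d-\tfrac38\rho^u+\tfrac14\rho_I . \tag{28}
$$

The magnetisation densities, and hence the densities in a transversely polarised nucleon, follow in the same way from $F_2^l$.

We can now reconsider the role of the strange quark. Let the subscript $0$ denote the SU(3)-symmetric point, and put $\delta\rho=\rho-\rho_0$. At that point $\rho^l_0=\rho^s_0$ by flavour symmetry, so the loops cancel [9]. Since $\rho_I$ is independent of $m_s$, Eq. (27) determines what remains at any other mass:

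$$
\tfrac13(\rho^l-\rho^s)=\tfrac1{24}\left(\delta\rho^u+4\,\delta\rho^d-8\,\delta\rho^s\right). \tag{29}
$$

The sea contribution to the neutron density is thus given entirely by the $m_s$ corrections to the flavour densities. The term $-\rho^s/3$, which Ref. [6] used to explain the negative centre, contains the leading piece $-\rho_0^s/3$. That piece is cancelled exactly by the light loop.

The two calculations of Ref. [6] can also be compared directly. Let $\Delta$ denote the SU(3) result minus the SU(2) result. Then $\rho_I$ drops out, and

$$
\Delta\rho^n=\underbrace{\tfrac12\Delta\rho^d-\tfrac38\Delta\rho^u}_{\text{connected}}
+\underbrace{\tfrac1{24}(\Delta\rho^u+4\Delta\rho^d)}_{\text{light loop}}
-\underbrace{\tfrac13\rho^s}_{\text{strange loop}} . \tag{30}
$$

Reference [6] reports that the central up and down densities are both smaller in SU(3). It follows that the light-loop term in Eq. (30) is negative at the centre. A reduction of the light loop therefore accompanies the strange loop in lowering the central density.

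Finally, we express the loop of the SU(2) model, labelled $(2)$, through ordinary flavour densities. For degenerate flavours the singlet operator is the trace of the body-fixed density. It involves only inner generators and is independent of $N_f$, so that

$$
\rho^u_{(2)}+\rho^d_{(2)}=\rho^u_0+\rho^d_0+\rho^s_0 .
$$

We combine this with the difference of Eq. (27) between the two models and use $\rho^n=(2\rho^d-\rho^u-\rho^s)/3$. The result is

$$
\rho^l_{(2)}=\tfrac98\,\rho^s_0+\tfrac38\left(\rho^n_{(2)}-\rho^n_0\right),\qquad
\rho^n_{c,(2)}=\tfrac18\left(7\rho^n_{(2)}+\rho^n_0-3\rho^s_0\right). \tag{31}
$$

At $b=0$, Ref. [6] finds $\rho^s>0$ and $\rho^n_{(2)}>0>\rho^n$ for the physical $m_s$. If these signs also hold at the symmetric point, the loop contributes more than $\frac38\rho^s_0(0)$ to the centre of the SU(2) neutron. This positive contribution is larger in magnitude than the strange term of the symmetric SU(3) model. Independently of that assumption, the connected SU(2) density is negative at the centre exactly when

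$$
7\rho^n_{(2)}(0)+\rho^n_0(0)<3\rho^s_0(0).
$$

The opposite signs of the two total densities therefore do not by themselves imply opposite connected structures.

## VI. Summary and conclusion

We have extended the flavour decomposition of the nucleon EMFFs in the χQSM to a complete decomposition by quark lines. The key observation is that an inner quark index cannot add a third row to the Young diagram of the nucleon. This fixes the one amplitude that the up and down form factors leave undetermined, and it gives Eq. (16) for any odd $N_c\ge3$ and any $m_s$.

For $N_c=3$ the magnetic loop follows from the up and down form factors alone. The electric loop requires in addition one form factor that is independent of $m_s$. These relations separate the transverse density of the neutron into connected and sea parts, and they show that the net sea part is an effect of SU(3) breaking, given by Eq. (29).

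The relations are exact within the collective quantisation used in Ref. [6], but they are not identities of QCD. Terms of order $\Omega^2$ or $\Omega m_s$ in the currents can modify $M_3$, as can non-rigid meson fluctuations. Such effects need not be small compared with the loop itself [26]. We have not solved for the radial functions, and we have not proved that the central density of the neutron is negative. The statements about its sign rely on Ref. [6]. Equation (19) can be tested directly on the lattice at each $Q^2$, and its violation would measure the part of the quark sea that the collective description misses.

## References

[1] G. D. Cates, C. W. de Jager, S. Riordan and B. Wojtsekhowski, Phys. Rev. Lett. **106**, 252003 (2011).

[2] I. A. Qattan and J. Arrington, Phys. Rev. C **86**, 065210 (2012).

[3] G. A. Miller, Phys. Rev. Lett. **99**, 112001 (2007).

[4] C. Lorcé, Phys. Rev. Lett. **125**, 232002 (2020).

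[5] Z.-N. Xu *et al.*, arXiv:2611.25009.

[6] A. Silva, D. Urbano and H.-Ch. Kim, arXiv:1305.6373.

[7] D. Diakonov, V. Y. Petrov and P. V. Pobylitsa, Nucl. Phys. B **306**, 809 (1988); C. V. Christov *et al.*, Prog. Part. Nucl. Phys. **37**, 91 (1996).

[8] M. Praszałowicz, T. Watabe and K. Goeke, Nucl. Phys. A **647**, 49 (1999).

[9] D. B. Leinweber, Phys. Rev. D **53**, 5115 (1996).

[10] J. Green *et al.*, Phys. Rev. D **92**, 031501 (2015).

[11] R. S. Sufian, Y.-B. Yang, J. Liang, T. Draper and K.-F. Liu, Phys. Rev. D **96**, 114504 (2017).

[12] R. S. Sufian *et al.*, Phys. Rev. Lett. **118**, 042001 (2017).

[13] C. Alexandrou *et al.*, Phys. Rev. D **101**, 031501 (2020).

[14] C. Alexandrou *et al.*, arXiv:2603.26600.

[15] D. B. Leinweber, Phys. Rev. D **69**, 014005 (2004).

[16] H. Yabu and K. Ando, Nucl. Phys. B **301**, 601 (1988).

[17] H. Weigel, A. Abada, R. Alkofer and H. Reinhardt, Phys. Lett. B **353**, 20 (1995).

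[18] M. Wakamatsu and H. Tsujimoto, arXiv:0910.5762.

[19] H.-Ch. Kim, M. Praszałowicz and K. Goeke, Phys. Rev. D **61**, 114006 (2000); arXiv:hep-ph/0007022.

[20] H.-Ch. Kim, M. Praszałowicz, M. V. Polyakov and K. Goeke, Phys. Rev. D **58**, 114027 (1998).

[21] P. H. Damgaard and K. Splittorff, Phys. Rev. D **62**, 054509 (2000). For the use of additional flavours to isolate disconnected diagrams, see M. Della Morte and A. Jüttner, JHEP **11**, 154 (2010).

[22] R. Goodman and N. R. Wallach, *Symmetry, Representations, and Invariants* (Springer, 2009), Ch. 8.

[23] H.-W. Lin *et al.*, Phys. Rev. D **98**, 094512 (2018).

[24] R. Gupta *et al.*, Phys. Rev. D **98**, 091501 (2018).

[25] C. Alexandrou *et al.*, Phys. Rev. D **102**, 054517 (2020), Table IV.

[26] A. Cherman and T. D. Cohen, arXiv:hep-ph/0701143.
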